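# A Short Proof of the Threshold Policy for Mobile-Edge Computation Offloading

Claude

*Autonomous unpublished manuscript*

**Abstract**—You, Huang, Chae and Kim showed that the energy-optimal policy for multiuser mobile-edge computation offloading (MECO) over a time-shared channel has a threshold structure. Mobiles with priority above the threshold offload everything, and those below it offload as little as their deadlines allow. Their proof rests on the Karush–Kuhn–Tucker (KKT) conditions of a convex program. We give a proof based on the inequality $e^u\ge 1+u$ and the intermediate value theorem. The inequality bounds the energy from below by a linear function whose coefficients change sign at the priorities. Lowering the price of time until the slot is full then produces a policy that attains the bound. The argument proves existence, necessity and sufficiency together, and it extends to both models of a finite-capacity cloud.

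**Index Terms**—Mobile-edge computing, computation offloading, resource allocation, threshold policy.

## I. Introduction

A mobile can save energy by sending part of a computing task to a server at the network edge. When several mobiles share the uplink by time-division multiple access (TDMA), time given to one forces the others to transmit faster or compute more locally. The main theorem of You, Huang, Chae and Kim [1, Theorem 1] resolves this competition by comparing one number per mobile, its *offloading priority*, with a common threshold. This paper gives a short, self-contained proof of that theorem.

### A. Prior Work

The theorem appears in [1] and in its conference version [2], and these contain the only proofs of it that we know. The proof in [1] has four stages:

1. The problem is shown to be convex by means of the perspective function.
2. The KKT conditions are applied at an optimal solution, whose existence is taken as given. They involve the offloading rate, which is $0/0$ for a mobile that stays silent.
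3. Three auxiliary lemmas [1, Lemmas 2, 9 and 10] invert and compare the two partial derivatives of the transmission energy.
4. Two nested min–max expressions for the rate are examined case by case.

Work on neighboring models takes a similar route. The case of fixed data sizes is solved by the KKT conditions in [3], and a wireless-powered system by Slater's condition and strong duality in [4]. In contrast, the present proof writes down a policy and checks its optimality directly.

The ingredients are classical. Certifying optimality by a price that exhausts the resource is Everett's principle [5], and our tangent bound is the Fenchel–Young inequality for the exponential [6, Sec. 3.3]. Moving a multiplier through sorted breakpoints is standard in resource allocation [7], and in the linear case it is Dantzig's greedy rule [8]. Descending prices were used for a different offloading problem in [9]. The theorem, the priority function and the rate formula are due to [1], [2]. Only the assembly of these tools into the proof below is claimed as new.

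### B. Contribution and Organization

- *Infinite cloud capacity:* We prove [1, Theorem 1] in full. The proof needs no joint convexity, no KKT theorem, no constraint qualification and no prior existence of an optimum. Silent mobiles are covered by the same inequality as the others. The proof also shows that the stated conditions are sufficient and that the multiplier is unique.
- *Finite cloud capacity:* The same bound yields the two extensions [1, Theorems 2 and 3], the first with a small correction for unequal weights. These are not needed for the main theorem.

Sections II and III give the model and the problems. Sections IV and V state the results for infinite and finite cloud capacity, and Section VI concludes. The complete proof of the main theorem is in Appendices A–D. Result numbers in [1] refer to its arXiv version.

## II. System Model

We use the model of [1], with $K$ mobiles and a slot of length $T$. All system parameters are positive.

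### A. Local-Computing Model

Mobile $k$ holds $R_k$ bits and offloads $\ell_k$ of them. A bit computed locally takes $C_k$ cycles, each costing energy $P_k$, and the processor runs $F_k$ cycles per second. The deadline therefore requires
$$m_k^+\le \ell_k\le R_k,\qquad m_k^+=\max\{R_k-F_kT/C_k,\,0\}.$$

### B. Computation-Offloading Model

Let $B$ be the bandwidth, $N_0$ the noise power and $h_k$ the channel gain. Sending $\ell_k$ bits in time $t_k>0$ costs
$$E_{\mathrm{off},k}=\frac{N_0t_k}{h_k^2}\left(2^{\ell_k/(Bt_k)}-1\right).$$
As in [1], $t_k=0$ means no offloading, so that $\ell_k=0$ and $E_{\mathrm{off},k}=0$.

A *policy* is a choice of all $\ell_k\in[m_k^+,R_k]$ and $t_k\ge0$ that respects this convention. It is *feasible* if it also meets the shared constraints of the problem under consideration.

## III. Multiuser MECO for TDMA: Problem Formulation

Given weights $\beta_k>0$, the problem for an infinite-capacity cloud is to find a policy solving
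$$\min\ \sum_k\beta_k\left[E_{\mathrm{off},k}+(R_k-\ell_k)C_kP_k\right]\quad\text{s.t.}\quad\sum_k t_k\le T. \tag{P2}$$
We keep the labels of [1] for the two finite-capacity variants. Problem P1 adds the load constraint $\sum_kC_k\ell_k\le F$. Problem P3 instead replaces the time constraint by $\sum_k(t_k+C_k\ell_k/F')\le T$, where $F'$ is the speed of the cloud.

Put
$$x_k=\frac{\ell_k\ln2}{B},\qquad a_k=\frac{\beta_kN_0}{h_k^2},\qquad \upsilon_k=\frac{BC_kP_kh_k^2}{N_0\ln 2}. \tag{1}$$
We use $x$ and $\ell$ interchangeably, and call the range of $x$ the *box*. Up to an additive constant, the objective is
$$J(x,t)=\sum_k a_k\left[t_k\left(e^{x_k/t_k}-1\right)-\upsilon_kx_k\right], \tag{2}$$
where a term with $t_k=0$ is zero.

## IV. Multiuser MECO for TDMA: Infinite Cloud Capacity

### A. Offloading Priority Function

Let $\psi(r)=(r-1)e^r+1$. Since $\psi'(r)=re^r$, this is a continuous increasing bijection of $[0,\infty)$ onto itself. The offloading priority of [1] is
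$$\varphi_k=\begin{cases}a_k(\upsilon_k\ln\upsilon_k-\upsilon_k+1)=a_k\psi(\ln\upsilon_k),&\upsilon_k\ge1,\\ 0,&\upsilon_k<1.\end{cases} \tag{3}$$

For a *price of time* $\lambda\ge0$, define the rate $r_k(\lambda)\ge 0$ and the *net cost* $w_k(\lambda)$ by
$$a_k\psi\big(r_k(\lambda)\big)=\lambda,\qquad w_k(\lambda)=a_k\big(e^{r_k(\lambda)}-\upsilon_k\big). \tag{4}$$
The rate increases continuously from $0$ to $\infty$ with $\lambda$. Its defining equation reads $(r_k-1)e^{r_k-1}=(\lambda/a_k-1)/e$, with $r_k-1\ge-1$. Hence, by the definition of the principal Lambert function $W_0$,
$$r_k(\lambda)=W_0\!\left(\frac{\lambda h_k^2/\beta_k-N_0}{N_0e}\right)+1. \tag{5}$$

The next two lemmas are proved in Appendices A and B.

**Lemma 1 (Break-Even Price).** For $\lambda>0$, the numbers $w_k(\lambda)$ and $\lambda-\varphi_k$ have the same sign (positive, zero or negative).

**Lemma 2 (Linear Lower Bound).** For every $\lambda\ge0$ and every policy,
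$$J(x,t)+\lambda\sum_kt_k\ \ge\ \sum_kw_k(\lambda)\,x_k, \tag{6}$$
with equality if and only if $x_k=r_k(\lambda)t_k$ for all $k$.

By Lemma 1, for $\lambda>0$ a point of the box minimizes the right side of (6) exactly when it obeys the *threshold rule at $\lambda$*:
$$\ell_k\ \begin{cases}=m_k^+,&\varphi_k<\lambda,\\ \in[m_k^+,R_k],&\varphi_k=\lambda,\\ =R_k,&\varphi_k>\lambda.\end{cases} \tag{7}$$

### B. Optimal Resource-Allocation Policy

At the rates $r_k(\lambda)$, sending the data $x$ takes time
$$\tau(\lambda,x)=\sum_k \frac{x_k}{r_k(\lambda)}.$$
It remains to find a price at which the threshold rule fills the slot. This is done in Appendix C.

**Lemma 3 (Filling the Slot).** Suppose that $\upsilon_k>1$ or $m_k^+>0$ for some $k$. Then there are $\lambda^*>0$ and $x^*$ such that $x^*$ obeys the threshold rule at $\lambda^*$ and $\tau(\lambda^*,x^*)=T$.

**Theorem 1 (Optimal Resource-Allocation Policy [1]).** Consider Problem P2.

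1. If $\upsilon_k\le1$ and $m_k^+=0$ for all $k$, then the policy with all $\ell_k=t_k=0$ is optimal, and no optimal policy offloads any data.
2. Otherwise, an optimal policy exists, and the time constraint has a unique optimal Lagrange multiplier $\lambda^*$, which is positive. A policy is optimal if and only if it obeys the threshold rule (7) at $\lambda^*$ and satisfies
$$t_k=\frac{\ell_k\ln2}{B\left[W_0\!\left(\frac{\lambda^*h_k^2/\beta_k-N_0}{N_0e}\right)+1\right]}\quad\text{for all }k, \tag{8}$$
$$\sum_kt_k=T. \tag{9}$$

*Proof:* See Appendix D.

In part 1, time assigned to a mobile that sends nothing is idle and does not affect the energy. Setting $t_k=0$ there is only a normalization.

**Remark 1 (Ties).** Equality $\varphi_k=\lambda^*$ can hold on an open set of parameters. For $K=1$ and $m_1^+<TB\log_2\upsilon_1<R_1$, the optimum is $\ell_1=TB\log_2\upsilon_1$, with $\lambda^*=\varphi_1$. However, the optimal policy constructed in Appendix C has at most one $\ell_k$ strictly between its bounds.

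**Remark 2 (Range of the Threshold).** The threshold can exceed every priority, so the bound $\lambda^*\le\max_k\varphi_k$ of [1, Lemma 4] does not hold in general. For $K=1$, $\upsilon_1\le1$ and $m_1^+>0$, we have $\lambda^*>0=\varphi_1$. This is why the price in Appendix C starts sufficiently high.

## V. Multiuser MECO for TDMA: Finite Cloud Capacity

Part 1 of Theorem 1 carries over to Problems P1 and P3, because the zero policy remains feasible. In this section we therefore assume that $\upsilon_k>1$ or $m_k^+>0$ for some $k$.

### A. Optimal Resource-Allocation Policy

**Theorem 2 (cf. [1, Theorem 2]).** Suppose that $\sum_kC_km_k^+\le F$. Then Problem P1 has an optimal policy and optimal multipliers $\lambda^*>0$, $\mu^*\ge0$. Define $\tilde\upsilon_k$ and $\tilde\varphi_k$ by (1) and (3), with $P_k-\mu^*/\beta_k$ in place of $P_k$. A feasible policy is optimal if and only if it obeys (7) at $\lambda^*$ with priorities $\tilde\varphi_k$, satisfies (8) and (9), and has $\mu^*(\sum_kC_k\ell_k-F)=0$.

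*Proof:* See Appendix E.

**Remark 3 (Unequal Weights).** In [1], the effective energy per cycle is written as $P_k-\mu$. The division by $\beta_k$ arises because the local energy is weighted and the cloud load is not. For equal weights, the two forms agree after rescaling $\mu$.

### B. Extension: Non-Negligible Computing Time

Let $A_k=F'\ln2/(BC_k)$ and $b_k=F'P_kh_k^2/N_0=A_k\upsilon_k$. If $\upsilon_k\le1$, put $\hat\varphi_k=0$. Otherwise, put
$$\hat\varphi_k=a_k\psi(\ln\hat\upsilon_k),\qquad \ln\hat\upsilon_k=W_0\big((b_k-1)e^{A_k-1}\big)+1-A_k. \tag{10}$$
For $b_k\ne1$, this is the expression $\hat\upsilon_k=(b_k-1)/W_0((b_k-1)e^{A_k-1})$ of [1].

**Theorem 3 (cf. [1, Theorem 3]).** Suppose that $\sum_kC_km_k^+/F'<T$. Then Problem P3 has an optimal policy and an optimal multiplier $\lambda^*>0$. A policy is optimal if and only if it obeys (7) at $\lambda^*$ with priorities $\hat\varphi_k$, satisfies (8), and has $\sum_k(t_k+C_k\ell_k/F')=T$.

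*Proof:* See Appendix F.

## VI. Conclusion

Once time has a price, a tangent to the exponential reduces the offloading problem to minimizing a linear function over a box. The priority of a mobile is the price at which its coefficient vanishes, and the threshold is the price at which the slot is full. These two facts account for the optimal TDMA policy of [1].

## Appendix

### A. Proof of Lemma 1

If $\upsilon_k\ge1$, then $\lambda-\varphi_k=a_k[\psi(r_k(\lambda))-\psi(\ln\upsilon_k)]$. This has the sign of $r_k(\lambda)-\ln\upsilon_k$, and so does $w_k(\lambda)$. If $\upsilon_k<1$, both $w_k(\lambda)$ and $\lambda-\varphi_k=\lambda$ are positive. ∎

### B. Proof of Lemma 2

Write $r_k=r_k(\lambda)$. For $t_k>0$, take $u=x_k/t_k-r_k$ in $e^u\ge1+u$, multiply by $t_ke^{r_k}$ and subtract $t_k$. This gives
$$t_k\left(e^{x_k/t_k}-1\right)\ \ge\ e^{r_k}x_k-\psi(r_k)\,t_k,$$
with equality if and only if $x_k=r_kt_k$. For $t_k=0$, both sides vanish and $x_k=r_kt_k$ holds. Subtract $\upsilon_kx_k$, multiply by $a_k$ and sum over $k$, using $a_k\psi(r_k)=\lambda$. ∎

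### C. Proof of Lemma 3

Start with $\ell_k=m_k^+$ for all $k$, and with $\lambda>\max_k\varphi_k$ so large that $\tau<T$. Lower $\lambda$ continuously toward $0$. Whenever it reaches a positive priority, hold it there while each mobile with that priority, in turn, raises $\ell_k$ continuously from $m_k^+$ to $R_k$. There are at most $K$ such pauses, so $(\lambda,x)$ traces a continuous path. Along this path, (7) holds and $\tau$ is continuous.

Once $\lambda$ is below all positive priorities, $x$ is constant. It is also nonzero, because some mobile has either $\ell_k\ge m_k^+>0$, or $\varphi_k>0$ and hence $\ell_k=R_k$. Since every $r_k(\lambda)\to0$ as $\lambda\downarrow0$, we get $\tau\to\infty$. By the intermediate value theorem, $\tau=T$ at some point of the path. ∎

### D. Proof of Theorem 1

For part 1, Lemma 2 with $\lambda=0$ gives $J(x,t)\ge\sum_ka_k(1-\upsilon_k)x_k\ge0=J(0,0)$. The first inequality is strict unless $x=0$.

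For part 2, take $\lambda^*$ and $x^*$ from Lemma 3, and set $t_k^*=x_k^*/r_k(\lambda^*)$. Then $\sum_kt_k^*=T$, so $(x^*,t^*)$ is feasible. Every feasible policy satisfies
$$\begin{aligned}
J(x,t)&\ \ge\ J(x,t)+\lambda^*\Big(\sum_kt_k-T\Big)\\
&\ \ge\ \sum_kw_k(\lambda^*)\,x_k-\lambda^*T&&\text{(Lemma 2)}\\
&\ \ge\ \sum_kw_k(\lambda^*)\,x_k^*-\lambda^*T&&\text{(Lemma 1)}\\
&\ =\ J(x^*,t^*)&&\text{(equality in Lemma 2).}
\end{aligned} \tag{11}$$
Thus $(x^*,t^*)$ is optimal, and a policy is optimal exactly when it makes all three inequalities tight. The first is tight if and only if (9) holds. By (5), the second is tight if and only if (8) holds. The third is tight if and only if (7) holds at $\lambda^*$.

The last three lines of (11) do not use the time constraint. They show that the minimum of the Lagrangian at $\lambda^*$ over all policies is the optimal value, so $\lambda^*$ is an optimal multiplier.

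If $\lambda$ is any optimal multiplier, then $(x^*,t^*)$ also minimizes the Lagrangian at $\lambda$. Choose $k$ with $t_k^*>0$. The derivative in $t_k$ must vanish, which gives $\lambda=a_k\psi(x_k^*/t_k^*)=\lambda^*$. ∎

### E. Proof of Theorem 2

Put $d_k=BC_k/\ln2$, and let $X$ be the part of the box where $d\cdot x\le F$. For $\lambda\ge0$, let $M(\lambda)$ be the set of minimizers of $w(\lambda)\cdot x$ over $X$. It is nonempty and convex. By continuity, if $\lambda_n\to\lambda$, $x^{(n)}\to x$ and $x^{(n)}\in M(\lambda_n)$, then $x\in M(\lambda)$.

Let $I_\le$ be the set of $\lambda>0$ for which $\tau(\lambda,x)\le T$ for some $x\in M(\lambda)$, and define $I_\ge$ likewise. These sets cover $(0,\infty)$, and they are closed in it because $X$ is compact. The set $I_\le$ contains all large $\lambda$.

Suppose that $I_\ge$ is empty. Then the points of $M(\lambda)$ tend to $0$ as $\lambda\downarrow0$, so $0\in M(0)$. This forces $m_k^+=0$ for all $k$. Since $F>0$, it also forces $w_k(0)=a_k(1-\upsilon_k)\ge0$ for all $k$, contradicting the assumption of Section V.

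By connectedness, some $\lambda^*>0$ lies in both sets. Since $\tau$ is linear in $x$, some $x^*\in M(\lambda^*)$ has $\tau(\lambda^*,x^*)=T$. Set $t_k^*=x_k^*/r_k(\lambda^*)$.

We now use linear programming duality [6, Secs. 5.2 and 5.5] in the following form. If $x^*$ minimizes $w\cdot x$ over the part of a box where $d\cdot x\le F$, then for some $\mu^*\ge0$ it minimizes $(w+\mu^*d)\cdot x$ over the whole box, and $\mu^*(d\cdot x^*-F)=0$. Here
$$\tilde w_k:=w_k(\lambda^*)+\mu^*d_k=a_k\big(e^{r_k(\lambda^*)}-\tilde\upsilon_k\big).$$
By the argument of Appendix A, this has the sign of $\lambda^*-\tilde\varphi_k$. Every feasible policy therefore satisfies
$$\begin{aligned}
J(x,t)&\ge J(x,t)+\lambda^*\Big(\sum_kt_k-T\Big)+\mu^*(d\cdot x-F)\\
&\ge\tilde w\cdot x-\lambda^*T-\mu^*F\\
&\ge\tilde w\cdot x^*-\lambda^*T-\mu^*F=J(x^*,t^*).
\end{aligned}$$
The equality conditions and the optimality of the multipliers follow as in Appendix D. ∎

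### F. Proof of Theorem 3

The constraint is $\sum_k(t_k+x_k/A_k)\le T$. Adding $\lambda\sum_kx_k/A_k$ to both sides of (6) replaces $w_k$ by
$$\hat w_k(\lambda)=w_k(\lambda)+\lambda/A_k.$$
This function increases strictly and continuously from $a_k(1-\upsilon_k)$ to $\infty$. If $\upsilon_k\le1$, it is positive for all $\lambda>0$.

If $\upsilon_k>1$, it has exactly one zero, which is positive. By (4), the rate $r=r_k(\lambda)$ at that zero satisfies $A_k(e^r-\upsilon_k)+\psi(r)=0$, that is,
$$(r+A_k-1)\,e^{r+A_k-1}=(b_k-1)\,e^{A_k-1}.$$
Since $r+A_k-1>-1$, we obtain $r=\ln\hat\upsilon_k$, so the zero is $\hat\varphi_k$. Hence Lemma 1 holds for $\hat w_k$ and $\hat\varphi_k$.

Now follow the path of Appendix C with the priorities $\hat\varphi_k$ and the total time $\tau(\lambda,x)+\sum_kx_k/A_k$. At the start, this time is below $T$ for large $\lambda$, because $\sum_kC_km_k^+/F'<T$. At the end, it tends to infinity. So it equals $T$ at some $(\lambda^*,x^*)$. The chain (11), with $\hat w_k$ in place of $w_k$ and $\sum_k(t_k+x_k/A_k)$ in place of $\sum_kt_k$, completes the proof. ∎
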